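\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fr}{\widehat{\mathcal{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gh}{\mathsf{gh}}
\newcommand{\cogh}{\mathsf{cogh}}
\newcommand{\fgh}{\mathsf{Fgh}}
\newcommand{\fcogh}{\mathsf{Fcogh}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\ul}{\underline}

\title{Formal images, ghosts and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Hu proved that a symmetric approximation sequence in an additive
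category yields a derived equivalence between two endomorphism rings taken
modulo coghosts and ghosts. We give a short proof by adjoining a formal image
to every morphism. The two quotient rings then become endomorphism rings in one
category, and the sequence breaks into short pieces. Each piece gives a tilting
module of projective dimension at most one, whose endomorphisms and
self-extensions are read off from a single exact sequence.
\end{abstract}

\section{Introduction}

Mutation is one of the main sources of derived equivalences. One replaces the
summand $X$ of an object $M\oplus X$ by an object $Y$ that is joined to $X$ by
$\add(M)$-approximations, and compares the two endomorphism rings. Hu and Xi
\cite{HX} showed that these rings are related by a tilting module when the
approximations form a kernel--cokernel pair $X\to M'\to Y$. For triangles and
their higher analogues, one has in general to pass to quotient rings
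\cite{HKX,Chen}. Chen and Hu \cite{CH} explained these quotients in terms of
ghost and coghost ideals. The aim of this paper is to give a simpler proof of
their main result \cite[Theorem 1.1]{CH}, which is the first assertion below.

\begin{Theo}[see Theorem \ref{main}]\label{intro}
Let $M$ be an object of an additive category $\C$. For every symmetric
$\add(M)$-approximation sequence
$$X\lraf{f_0}M_1\lraf{f_1}\cdots\lraf{f_{n-1}}M_n\lraf{f_n}Y,$$
there is a derived equivalence between
$$\frac{\End_\C(M\oplus X)}{\cogh_M(M\oplus X)}\quad\mbox{and}\quad
\frac{\End_\C(M\oplus Y)}{\gh_M(M\oplus Y)}.$$
Moreover, the second ring is reached from the first in $n$ steps, each of which
replaces a ring by the endomorphism ring of a tilting module of projective
dimension at most one.
\end{Theo}

Let us compare the two proofs. In \cite{CH}, the complex
$X\to M_1\to\cdots\to M_n\oplus M$ is shown to be self-orthogonal over
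$\C/\cogh_M$ with the help of a lemma of Hoshino and Kato \cite{HK}. Its
endomorphism ring is found by constructing two surjections from the ring of
chain maps and comparing their kernels, with lifts and homotopies built degree
by degree. Rickard's theorem completes the argument. Pan's later extension to
$n$-exangulated categories \cite{Pan} rests on the same self-orthogonality
lemma.

We instead cut the sequence at the images of the $f_i$. These images need not
exist in $\C$, so we adjoin them formally. This attaches a ring $R(f)$ to every
morphism $f$. The two quotient rings turn out to be $R(f_0)$ and $R(f_n)$
(Lemma \ref{ends}), and $R(f_i)$ is tilted from $R(f_{i-1})$
(Lemma \ref{step}). These two lemmas make up the whole proof. No chain maps or
homotopies occur in it, and the only result quoted is the classical tilting
theorem.

The tools have the following origins. The category of formal images is due to
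Freyd \cite{Freyd} and, in general, to Grandis (see \cite[Section 2]{Grandis}).
We describe its morphisms as Costa and Steinberg \cite{CS} do for semigroups.
Our tilting module is that of Hu and Xi \cite{HX}, formed in this larger
category, and the hypothesis of Lemma \ref{step} is that of H.~X.~Chen and Xi
\cite[Definition 2.3]{CX} without the injectivity conditions. What appears to
be new is that formal images account for the ghost ideals and, at the same
time, reduce a sequence of any length to three-term sequences.

There is a second theorem in \cite{CH}, for weakly angulated categories, in
which the ideals are smaller. As a supplement, we deduce it from the same
tilting steps by taking pullbacks of rings (Theorem \ref{angles}).

Section 2 fixes notation and introduces formal images, and Section 3 proves
Theorem \ref{intro}. Section 4 contains the supplement, and Section 5 an
example.

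\section{Preliminary}

\subsection{Conventions}

Throughout, $\C$ is an additive category and $M$ is an object of $\C$. We write
$\add(M)$ for the full subcategory of direct summands of the objects $M^r$,
$r\geq0$. Morphisms, including module homomorphisms, are composed from left to
right, so $fg$ means first $f$ and then $g$. Modules are left modules.

We use Yoneda's lemma in the following form. Let $p$ be an object of an
additive category $\mathcal A$, and put $\Lambda=\End_{\mathcal A}(p)$ and
$H=\mathcal A(p,-)$. If $z\in\add(p)$, then $Hz$ is a finitely generated
projective $\Lambda$-module, and $H:\mathcal A(z,r)\to\Hom_\Lambda(Hz,Hr)$ is
bijective for every object $r$.

\subsection{Tilting modules and derived equivalences}

Two rings are {\em derived equivalent} if the bounded derived categories of
their module categories are triangle equivalent. By a {\em tilting module} over
a ring $\Lambda$ we mean a module $T$ such that

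\smallskip
(T1) there is an exact sequence $0\to P_1\to P_0\to T\to0$ with $P_0,P_1$
finitely generated projective;

(T2) $\Ext^1_\Lambda(T,T)=0$;

(T3) there is an exact sequence $0\to\Lambda\to T_0\to T_1\to0$ with
$T_0,T_1\in\add(T)$.

\smallskip\noindent
The tilting theorem of Happel \cite{Happel} and Cline, Parshall and Scott
\cite{CPS} says that $\Lambda$ and $\End_\Lambda(T)$ are then derived
equivalent.

\subsection{Approximations and ghosts}

A morphism $f:X\to D$ with $D\in\add(M)$ is a {\em left
$\add(M)$-approximation} if all morphisms from $X$ to objects of $\add(M)$
factor through $f$. {\em Right} approximations are dual. The {\em ghost ideal}
$\gh_M$ consists of the morphisms $u$ with $\C(M,u)=0$, and the {\em coghost
ideal} $\cogh_M$ of those with $\C(u,M)=0$. For an ideal $\mathcal I$ of $\C$,
we put $\mathcal I(Z)=\mathcal I\cap\End_\C(Z)$.

\subsection{Formal images}

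In the category of morphisms of $\C$, a map from $p:P\to P'$ to $q:Q\to Q'$ is
a pair $(u,v)$ with $uq=pv$. We call $uq:P\to Q'$ its {\em diagonal}. The maps
with zero diagonal form an ideal. The quotient by this ideal is an additive
category $\Fr$, the {\em Freyd completion} of $\C$. We identify a morphism of
$\Fr$ with its diagonal, so that
$$\Fr(p,q)=p\,\C(P',Q')\ \cap\ \C(P,Q)\,q\ \subseteq\ \C(P,Q').$$
The identity of $p$ is then $p$ itself. The composite of $x=uq\in\Fr(p,q)$ and
$y=qv\in\Fr(q,r)$ is
$$x*y=uy=xv.$$
We keep the symbol $*$ for composition in $\Fr$; juxtaposition always means
composition in $\C$.

Direct sums in $\Fr$ are direct sums of morphisms, and a zero morphism is a
zero object. We regard $\C$ as a full subcategory of $\Fr$ by identifying $Z$
with $1_Z$. Then $p:P\to P'$ factors in $\Fr$ as $P\to p\to P'$, both maps
having diagonal $p$. Thus one may think of the object $p$ as the image of the
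morphism $p$.

For any morphism $f$ of $\C$, we define
$$R(f):=\End_{\Fr}(1_M\oplus f).$$

\begin{Lem}\label{ends}
$(1)$ If $f:X\to D$ is a left $\add(M)$-approximation, then
$u\mapsto u(1_M\oplus f)$ induces a ring isomorphism
$\End_\C(M\oplus X)/\cogh_M(M\oplus X)\simeq R(f)$.

$(2)$ If $g:D\to Y$ is a right $\add(M)$-approximation, then
$v\mapsto(1_M\oplus g)v$ induces a ring isomorphism
$\End_\C(M\oplus Y)/\gh_M(M\oplus Y)\simeq R(g)$.
\end{Lem}

\begin{proof}
The morphism $p=1_M\oplus f$ is again a left approximation. So $up$ factors
through $p$ for every $u\in\End_\C(M\oplus X)$, and $u\mapsto up$ maps
$\End_\C(M\oplus X)$ onto $R(f)$. It is a ring homomorphism because
$(up)*(u'p)=uu'p$. If $u$ is a coghost, then $up=0$, since the target of $p$
lies in $\add(M)$. The converse holds since every morphism $M\oplus X\to M$
factors through $p$. This proves (1), and (2) is dual.
\end{proof}

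\section{Symmetric approximation sequences and tilting modules}

In this section we prove Theorem \ref{intro}. We first recall
\cite[Definition 3.1]{CH}.

\begin{Def}\label{def}
Let $n\geq1$ and $M_1,\dots,M_n\in\add(M)$. One calls
$$X\lraf{f_0}M_1\lraf{f_1}\cdots\lraf{f_{n-1}}M_n\lraf{f_n}Y
\eqno(\dagger)$$
a {\bf symmetric $\add(M)$-approximation sequence} if the following sequences
are exact for all $D\in\add(M)$ and $Z\in\C$:

$(1)$ $\C(D,M_1)\to\cdots\to\C(D,M_n)\to\C(D,Y)\to0$;

$(2)$ $\C(M_n,D)\to\cdots\to\C(M_1,D)\to\C(X,D)\to0$;

$(3)$ $\C(Z,X)\to\C(Z,M_1)\to\C(Z,M_2)$ and
$\C(Y,Z)\to\C(M_n,Z)\to\C(M_{n-1},Z)$.

\noindent Here $M_0:=X$ and $M_{n+1}:=Y$.
\end{Def}

Condition (3) says that $f_1$ has pseudo-kernel $f_0$ and that $f_{n-1}$ has
pseudo-cokernel $f_n$. The precise form of Theorem \ref{intro} is as follows.

\begin{Theo}\label{main}
Let $(\dagger)$ be a symmetric $\add(M)$-approximation sequence. Then
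$$R(f_0)\simeq\frac{\End_\C(M\oplus X)}{\cogh_M(M\oplus X)},\qquad
R(f_n)\simeq\frac{\End_\C(M\oplus Y)}{\gh_M(M\oplus Y)},$$
and $R(f_i)$ is isomorphic to the endomorphism ring of a tilting
$R(f_{i-1})$-module for $1\leq i\leq n$. In particular, all these rings are
derived equivalent.
\end{Theo}

The next lemma provides the tilting modules.

\begin{Lem}\label{step}
Let $A\lraf{f}B\lraf{g}C$ be a sequence in $\C$ with $B\in\add(M)$. Suppose
that it becomes exact at the middle term under each of the functors
$\C(M\oplus A,-)$ and $\C(-,M\oplus C)$. Then there is a tilting $R(f)$-module
with endomorphism ring isomorphic to $R(g)$.
\end{Lem}

\begin{proof}
Put $N=M\oplus B$, $E=\End_\C(N)$ and
$$p=1_M\oplus f,\qquad q=1_M\oplus g,\qquad a=(0,f):A\to N.$$
The sequence $A\lraf{a}N\lraf{q}M\oplus C$ is the direct sum of the given one
and $0\to M\lraf{1}M$. Hence the hypothesis gives:

\smallskip
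(a) a morphism $x:M\oplus A\to N$ factors through $a$ if and only if $xq=0$;

(b) a morphism $y:N\to M\oplus C$ factors through $q$ if and only if $ay=0$.

\smallskip
Let $\Lambda=R(f)$ and $H=\Fr(p,-)$. In $\Fr$ we have
$a=(0\to M)\oplus f\simeq f$. So $p\simeq M\oplus a$, and both $a$ and $N$ lie
in $\add(p)$. Let $\iota:a\to N$ and $\pi:N\to q$ be the morphisms of $\Fr$
with diagonals $a$ and $q$. By definition, $HN=pE$, the map $H\iota$ is the
inclusion of those elements of $pE$ that factor through $a$, and $H\pi$ is the
map $x\mapsto xq$. Define
$$T:=\operatorname{Im}(H\pi)=pEq\subseteq Hq.$$
By (a), we have an exact sequence
$$0\lra Ha\lra HN\lra T\lra0.\eqno(3.1)$$
This is (T1). Since $\pi$ has $1_M$ as a direct summand, $HM$ is a direct
summand of $T$, and so $HN\in\add(T)$. Adding $HM$ to the first two terms of
(3.1) gives $0\to\Lambda\to HM\oplus HN\to T\to0$, which is (T3).

For $z\in\add(p)$, every homomorphism $Hz\to T$ lifts to $HN$, because $Hz$ is
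projective. So Yoneda's lemma identifies $\Hom_\Lambda(Hz,T)$ with the subgroup
$\Fr(z,N)*\pi$ of $\Fr(z,q)$. This subgroup is $Eq$ for $z=N$, and $aEq$ for
$z=a$. Applying $\Hom_\Lambda(-,T)$ to (3.1) therefore gives an exact sequence
$$0\lra\End_\Lambda(T)\lra Eq\xrightarrow{\ y\,\mapsto\,ay\ }aEq\lra
\Ext^1_\Lambda(T,T)\lra0.$$
The middle map is surjective, which proves (T2). By (b), its kernel is
$$Eq\ \cap\ q\End_\C(M\oplus C)=\Fr(q,q)=R(g).$$
An element $y$ of this kernel corresponds to the endomorphism
$xq\mapsto xy=(xq)*y$ of $T$. Thus the bijection $R(g)\simeq\End_\Lambda(T)$ is
given by right multiplication in $\Fr$, and is an isomorphism of rings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Definition \ref{def}, $f_0$ is a left and $f_n$ is a right
$\add(M)$-approximation, so Lemma \ref{ends} gives the two isomorphisms. Now
consider $M_{i-1}\to M_i\to M_{i+1}$ with $1\leq i\leq n$. The functor
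$\C(M\oplus M_{i-1},-)$ makes it exact: by condition (3) if $i=1$, and by
condition (1) if $i>1$, as then $M_{i-1}\in\add(M)$. Likewise
$\C(-,M\oplus M_{i+1})$ makes it exact, by (3) if $i=n$ and by (2) if $i<n$.
Lemma \ref{step} and the tilting theorem finish the proof.
\end{proof}

\noindent{\it Remark.} The approximation properties of $f_0$ and $f_n$ were
used only to identify the two end rings. Suppose instead that
$\C(M\oplus X,f_0)$ and $\C(f_n,M\oplus Y)$ are injective. Then, with
$p=1_M\oplus f_0$, the map $u\mapsto up$ identifies the subring
$\{u\mid up\in p\End_\C(M\oplus M_1)\}$ of $\End_\C(M\oplus X)$ with $R(f_0)$,
and dually for $R(f_n)$. So the same proof gives the derived equivalences
between subrings in \cite[Proposition 2.4]{CX} and \cite[Theorem 1.1]{Pan}.

\section{Factorizable ghosts in weakly angulated categories}

This section is not needed for Theorem \ref{intro}. It deduces
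\cite[Theorem 1.2]{CH} from the construction above.

Let $m\geq3$. A {\em weakly $m$-angulated category} \cite[Definition 4.1]{CH}
is an additive category with an automorphism $\Sigma$ and a class of sequences
$X_1\lraf{\alpha}X_2\lraf{\beta}\cdots\to X_m\to\Sigma X_1$, called
{\em $m$-angles}. The class contains the trivial angles
$Z\lraf{1}Z\to0\to\cdots\to0\to\Sigma Z$, and is closed under isomorphisms,
sums, summands and signed rotation in both directions. Finally, any commutative
square between the first arrows of two angles extends to a morphism of angles.

As for triangles, Hom functors take angles to long exact sequences
(cf.\ \cite{GKO}). Indeed, compare rotations of the given angle and of trivial
angles by extending the squares $(1,\alpha)$, $(x,0)$ and $(0,y)$. This shows,
in turn, that $\alpha\beta=0$, that any $x$ with $x\beta=0$ factors through
$\alpha$, and that any $y$ with $\alpha y=0$ factors through $\beta$.

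Let $\mathcal F$ be the ideal of morphisms factoring through $\add(M)$, and put
$\fgh_M=\gh_M\cap\mathcal F$ and $\fcogh_M=\cogh_M\cap\mathcal F$.

\begin{Theo}[Chen--Hu]\label{angles}
Let $\C$ be weakly $(n+2)$-angulated, and let
$$X\lraf{f_0}M_1\lra\cdots\lra M_n\lraf{f_n}Y\lraf{\eta}\Sigma X$$
be an $(n+2)$-angle with all $M_i\in\add(M)$. If $f_0$ is a left and $f_n$ is a
right $\add(M)$-approximation, then there is a derived equivalence between
$$\frac{\End_\C(M\oplus X)}{\fcogh_M(M\oplus X)}\quad\mbox{and}\quad
\frac{\End_\C(M\oplus Y)}{\fgh_M(M\oplus Y)}.$$
\end{Theo}

We lift each tilting step to a pullback ring, in the spirit of \cite{Milnor}.
Here we need Rickard's theorem \cite[Theorem 6.4]{Rickard} (see also
\cite[Theorem 9.2]{Keller}): if $P$ generates
$\mathscr K^b(\Lambda\mbox{-proj})$ as a thick subcategory and has no non-zero
morphisms to $\Sigma^iP$ for $i\neq0$, then $\End(P)$ is derived equivalent to
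$\Lambda$.

Let $e\in R(f)$ be the idempotent belonging to the summand $M$, and put
$\ul R(f)=R(f)/R(f)eR(f)$. This is $\End_{\Fr}(f)$ modulo the morphisms
factoring through $\add(M)$.

\begin{Lem}\label{pullback}
In the situation of Lemma \ref{step}, let $S=\{s\in\End_\C(B)\mid fsg=0\}$.

$(1)$ There is a ring isomorphism $\ul R(f)\simeq\ul R(g)$ which matches the
classes of $fs$ and $sg$ for all $s\in S$.

$(2)$ Call this common quotient $\ul R$. For every surjective ring homomorphism
$Q\to\ul R$, the rings $R(f)\times_{\ul R}Q$ and $R(g)\times_{\ul R}Q$ are
derived equivalent.
\end{Lem}

\begin{proof}
(1) For $s\in\End_\C(B)$, the conditions $s\in S$, $fs\in\End_{\Fr}(f)$ and
$sg\in\End_{\Fr}(g)$ are equivalent by the exactness hypothesis. So $S$ is a
ring which maps onto both endomorphism rings. The endomorphisms of $f$
factoring through $\add(M)$ are the $fhf$ with $h\in\C(B,A)$. Moreover,
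$fs=fhf$ if and only if $s-hf\in g\,\C(C,B)$. Thus $S\to\ul R(f)$ has kernel
$\C(B,A)f+g\,\C(C,B)$. Dually, $S\to\ul R(g)$ has the same kernel.

(2) Keep the notation from the proof of Lemma \ref{step}, and let $P$ be the
projective resolution $\Lambda(1-e)\simeq Ha\to HN$ of $T$. A chain
endomorphism of $P$ is given by some $v\in E$ with $avq=0$. It acts on $Ha$ by
$av$, and on $T$ by $vq\in R(g)$. If $s:B\to B$ is the corner entry of $v$,
these two elements have the classes of $fs$ and $sg$, which agree in $\ul R$
by (1).

Put $\Lambda'=\Lambda\times_{\ul R}Q$ and $e'=(e,0)$. The surjection
$\Lambda'\to\Lambda$ restricts to bijections $e'\Lambda'\to e\Lambda$ and
$\Lambda'e'\to\Lambda e$, and the remaining corner of $\Lambda'$ is
$(1-e)\Lambda(1-e)\times_{\ul R}Q$. In particular, $HN\in\add(\Lambda'e')$ as a
$\Lambda'$-module, and $P$ lifts to a complex $P'=(\Lambda'(1-e')\to HN)$ of
projective $\Lambda'$-modules. The stalk complex $\Lambda'e'$ is a direct
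summand of $P'$. So the thick subcategory generated by $P'$ contains $HN$,
hence $\Lambda'(1-e')$, and hence $\Lambda'$.

By the description of the corners, $\Hom^\bullet(P',P')\to\Hom^\bullet(P,P)$ is
bijective in degrees $\pm1$ and surjective in degree $0$. These complexes
vanish in all other degrees, so $P'$ inherits self-orthogonality from $P$. A
chain endomorphism of $P'$ is a pair consisting of a chain endomorphism of $P$
and an element of $Q$ with the same class in $\ul R$. It is null-homotopic
exactly when the first entry is null-homotopic and the second is zero. Hence
$\End(P')\simeq R(g)\times_{\ul R}Q$, and Rickard's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angles}]
Put $Q_X=\End_\C(X)/\mathcal F(X)$ and $Q_Y=\End_\C(Y)/\mathcal F(Y)$. For
ideals $I,J$ of a ring $U$, one has
$U/(I\cap J)\simeq U/I\times_{U/(I+J)}U/J$. So, by Lemma \ref{ends}, the rings
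in the theorem are
$$R(f_0)\times_{\ul R(f_0)}Q_X\quad\mbox{and}\quad
R(f_n)\times_{\ul R(f_n)}Q_Y.$$
Every endomorphism of $X$ or of $Y$ is part of an endomorphism
$(u_0,\dots,u_{n+1})$ of the angle: the approximation $f_0$ or $f_n$ supplies
one square, and the axioms supply the rest. Furthermore,
$$u_0\in\mathcal F\iff\eta\,\Sigma u_0=0\iff u_{n+1}\eta=0\iff
u_{n+1}\in\mathcal F,$$
because the outer conditions mean that $u_0$ factors through $f_0$ and that
$u_{n+1}$ factors through $f_n$. Thus $u_0\mapsto u_{n+1}$ defines a ring
isomorphism $Q_X\simeq Q_Y$.

Each pair $f_{i-1},f_i$ satisfies the hypothesis of Lemma \ref{step}, and
Lemma \ref{pullback}(1) matches the class of $u_{i-1}f_{i-1}=f_{i-1}u_i$ with
that of $u_if_i$. The resulting isomorphism $\ul R(f_0)\simeq\ul R(f_n)$ takes
$u_0f_0$ to $f_nu_{n+1}$, so it is compatible with $Q_X\simeq Q_Y$. Now apply
Lemma \ref{pullback}(2) with $Q=Q_X$ for $i=1,\dots,n$.
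\end{proof}

\section{An example}

The following example shows why the images have to be formal, even when
ordinary ones are at hand. Let $\C$ be the bounded derived category of abelian
groups, let $M=\Z$, and let $\ell$ be a prime. The triangle on multiplication
by $\ell$ gives a symmetric $\add(\Z)$-approximation sequence
$$\Sigma^{-1}(\Z/\ell)\lraf{f_0}\Z\xrightarrow{\ f_1=\ell\ }\Z
\lraf{f_2}\Z/\ell.$$
The ring $R(f_1)$ is isomorphic to the ring of integer matrices $u$ for which
$p^{-1}up$ is integral, where $p=\operatorname{diag}(1,\ell)$. So the three
derived equivalent rings of Theorem \ref{main} are
$$R(f_0)\simeq\begin{pmatrix}\Z&0\\ \Z/\ell&\Z/\ell\end{pmatrix},\quad
R(f_1)\simeq\begin{pmatrix}\Z&\Z\\ \ell\Z&\Z\end{pmatrix},\quad
R(f_2)\simeq\begin{pmatrix}\Z&\Z/\ell\\ 0&\Z/\ell\end{pmatrix}.$$
The ordinary image $\ell\Z$ of $f_1$ would give the full matrix ring
$\End(\Z\oplus\ell\Z)$ in the middle. Its Grothendieck group has rank one,
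while those of the outer rings have rank two, so it is not derived equivalent
to them.

\end{document}
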